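# Tight Bounds for Text Indexing with $k$ Mismatches

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the space–time trade-off for indexing a text under a constant number $k$ of mismatches, in the pointer-machine model of reporting strengthened by random access during the search.

Over large alphabets, the $k$-errata tree of Cole, Gottlieb and Lewenstein is optimal up to powers of $\log\log n$, both in its space $n\log^k n$ and in its query overhead $\log^k n$. The same holds for edit distance.

Over constant alphabets it is far from optimal. For every $k\ge3$ we find the exact trade-off between the two exponents, through a new index and a matching lower bound.

The new index also improves the best word-RAM bounds for constant alphabets. At errata-tree query time, the exponent of $\log n$ in the space drops from more than $k-2$ to $(\sqrt k-1)^2+\varepsilon$. In linear space, the query exponent drops from $k^2+k$ to $\lfloor (k+1)^2/4\rfloor+\varepsilon$. If each occurrence may cost polylogarithmic time, it drops from $4k$ to $3k-3$.

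## 1. Introduction

Let $T[0..n)$ be a text, and let $d$ denote Hamming distance. An *occurrence* of a pattern $P$ of length $m$ is a fragment $T[i..i+m)$ within distance $k$ of $P$. An index must report the starting positions of all $occ$ occurrences.

Throughout, $k\ge1$ is a constant, $L=\log_2 n$, and space is measured in words. We do not consider construction time.

### 1.1 Previous results

**Upper bounds.**

- The errata tree of Cole, Gottlieb and Lewenstein [CGL] uses $O(nL^k)$ space and $O(m+L^k\log L+occ)$ query time, for Hamming or edit distance.
- Tsur [T] obtains space $O(n(\alpha L\log\alpha)^k)$ and time $O(m+\log_\alpha^k n\cdot\log L+occ)$.
- Kociumaka and Radoszewski [KR] keep the errata-tree query time with space $O(nL^{k-1})$. For constant alphabets their space is $O(nL^{k-2+\varepsilon+2/(k+2-(k\bmod 2))})$.
- In linear space over constant alphabets, Chan, Lam, Sung, Tam and Wong [CLSTW] obtain time $O(m+L^{k^2+k}\log L+occ)$.
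- In linear space over any alphabet, Bibbens, Borevitz and McCauley [BBM] use function inversion to obtain time $\tilde O(m+L^{4k}+L^{2k}occ)$. As far as we know, later work on function inversion [KuK, DGYZ, NS] does not change the leading term $4k$.

**Lower bounds.** Cohen-Addad, Feuilloley and Starikovskaya [CFS] show that a pointer machine with query time $O(m+(L/2k)^k+occ)$ needs space $2^{\Omega(k)}n$. Their result requires $k=\Omega(\sqrt L)$. As [KR] point out, it gives nothing for constant $k$.

For patterns with $k$ wildcards and query time $O(m+Q+occ)$, Afshani and Nielsen [AN] prove the pointer-machine space bound $\Omega(n\log_Q^{k-1}n)$.

We know of no earlier lower bound for constant $k$ that explains the $L^k$ query time of errata trees, or the exponent $\Theta(k^2)$ in [CLSTW].

### 1.2 The model

Fix a constant $\beta$. A **pointer index** of *size* $S$ and *overhead* $Q$ is a directed graph with $S$ nodes and out-degree at most two. Each node is labelled with at most one text position. For every pattern $P$ there must be a node set $V(P)$ such that:

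1. $|V(P)|\le\beta(Q+m+occ)$;
2. every node of $V(P)$ is reachable, within $V(P)$, from one of at most $\beta(Q+m)$ *entry nodes*;
3. every occurrence contains the label of some node of $V(P)$.

Computation is free, and the entry nodes may depend arbitrarily on $P$ and $T$.

A pointer machine with query time $O(m+Q+occ)$, as in [C, AN, CFS], is a special case with one entry node. Our model also covers word-RAM indexes that search by any means and then report by scanning arrays, lists or subtrees of positions. Errata trees are of this kind. Condition 3 allows an index to store any position inside an occurrence and subtract an offset when reporting.

The model does not cover compressed pointers, which save one factor of $L$ in [KR], or function inversion. **Our lower bounds are not word-RAM lower bounds.** For constant $k\geq 2$, cell-probe query bounds of order $L^k$ are beyond known techniques.

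### 1.3 Results

**Theorem 1 (large alphabets).** Let $L\le\alpha\le n^{o(1)}$. For all large $n$, each of the following holds for all pointer indexes of some text of length $n$ over an alphabet of size $\alpha^{O(1)}$.

- (a) If $Q\le\alpha$, then $S=\Omega(n\log_\alpha^k n)$.
- (b) If $k\ge2$ and $S\le\alpha n$, then $Q=\Omega(\log_\alpha^k n)$.

Both statements also hold for edit distance.

Thus, if $S/n$ and $Q$ are both polylogarithmic in the worst case, then both are $\Omega((L/\log L)^k)$. Errata trees are optimal in both resources at once, up to powers of $\log L$. For $\alpha$ in this range, Tsur's query time is optimal up to one factor of $\log L$. Part (a) sharpens the wildcard exponent $k-1$ of [AN] to $k$.

For constant alphabets the answer is governed by

$$
\phi_k(b)=\max_{i\in\{1,\dots,k\}}
\begin{cases}
i(k-i)+1 & \text{if } b<i,\\
k+2-i-b/i & \text{if } b\ge i.
\end{cases}
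$$

**Theorem 2 (the exact trade-off).** Fix a constant-size alphabet and constants $b\ge0$ and $\varepsilon>0$.

- (a) Every text has a pointer index of size $O(n+nL^{\phi_k(b)+\varepsilon})$ and overhead $O(L^b\log^{k+1}L)$.
- (b) Suppose $k\ge3$, or $k=2$ and $b\ge2$. For all large $n$, there is a binary text on which every pointer index with overhead $L^{b+o(1)}$ has size $\Omega(nL^{\phi_k(b)-\varepsilon})$.

In particular, for $k\ge 2$ the optimal overhead exponent at linear size is $\lfloor(k+2)^2/4\rfloor$. A quadratic exponent is therefore inherent in the model, and reaching exponent $O(k)$, as [BBM] do, requires leaving it.

**Theorem 3 (word RAM).** For a constant-size alphabet and constants $b\ge0$ and $\varepsilon>0$, there is an index with space $O(n+nL^{\phi_k(b)-1+\varepsilon})$ and worst-case query time $O(m+L^b\log^{k+1}L+occ)$. Moreover, the following are achievable.

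| | Space | Query time |
|---|---|---|
| (i) | $O(nL^{(\sqrt k-1)^2+\varepsilon})$ | $O(m+L^k+occ)$ |
| (ii) | $O(n)$ | $O(m+L^{\lfloor(k+1)^2/4\rfloor+\varepsilon}+occ)$ |
| (iii) | $O(nL^{\lfloor k^2/4\rfloor+\varepsilon})$ | $O(m+occ)$ |

For every $k\ge2$, row (i) improves on [KR] and row (ii) improves on [CLSTW]. Row (i) saves about $2\sqrt k$ logarithmic factors over errata trees, where fewer than two had been saved before.

Row (ii) also improves on [BBM] for $k\le13$, with only constant time per occurrence. Adding function inversion gives an improvement for every $k\ge2$.

**Theorem 4.** For a constant-size alphabet and $k\ge2$, there is a word-RAM index with $O(n)$ space and query time $O(m+L^{3k-3}+L^{2k-2}occ)$.

**Where the formula comes from.** The hard binary strings have about $L$ ones among $m$ positions. Deleting a one offers $L$ choices, while inserting a one offers $m$. So the side holding the extra one, text or pattern, can repair a mismatch at cost $L$. The other side can repair it only at cost $m$. Section 2 shows that these costs are unavoidable. Section 3 shows that they suffice for every text.

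## 2. Lower bounds

### 2.1 Counting pairs

The following is an averaged form of the counting arguments of Chazelle [C] and Afshani [A].

**Lemma 5.** Let the text contain disjoint *segments*. Let $\mathcal P$ be a family of length-$m$ patterns, each of whose occurrences lies inside a segment. For each $P\in\mathcal P$, let $R(P)$ be a set of segments containing an occurrence of $P$, and put $I=\sum_P|R(P)|$. Suppose that

- $\sum_P occ(P)=O(I)$;
- $\beta(Q+m)|\mathcal P|\le I/2$;
- any two distinct segments lie together in at most $c$ of the sets $R(P)$.

Then every pointer index with overhead $Q$ has size $\Omega(I/c)$.

*Proof.* For each $P$, take a spanning out-forest of $V(P)$ with at most $\beta(Q+m)$ trees. For each segment in $R(P)$, mark one node whose label lies in that segment.

List the marked nodes of each tree in depth-first order and take consecutive pairs. This gives at least $|R(P)|-\beta(Q+m)$ pairs, whose tree distances sum to at most $2|V(P)|$.

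Over all patterns we obtain at least $I/2$ pairs of total distance $O(I)$. Hence at least $I/4$ of them have distance at most some constant $r$.

Both nodes of such a pair are reachable in at most $r$ steps from their lowest common ancestor. The graph has at most $4^{r+1}S$ pairs of nodes reachable in at most $r$ steps from a common node. Each pair that we use determines two distinct segments, so it is used by at most $c$ patterns. Therefore $4^{r+1}Sc\ge I/4$. ∎

### 2.2 From templates to texts

A *template* consists of two sets $U,Z$ of strings of a common length $M$, and a radius $\rho$. Call $y\in U$ and $z\in Z$ *neighbours* if $d(y,z)\le k$, and *tight* if $d(y,z)=k$. The template has parameters $(\Delta,D,g,c)$ if the following hold.

- Every $z\in Z$ has exactly $\Delta$ neighbours, at least half of them tight.
- Every $y\in U$ has exactly $D$ neighbours.
- If $y,z$ are tight, at most $g$ neighbours of $z$ lie within distance $\rho$ of $y$, counting $y$ itself.
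- Two strings of $U$ at distance greater than $\rho$ have at most $c$ common neighbours.

Let $s>k$ divide $M$. Our texts consist of *blocks* of a common length $w$, followed by padding. A block $\langle t,a;x\rangle$ encodes a *marker* $(t,a)$, with $1\le t\le2s$ and $0\le a<2n^{1/s}$, and a *payload* $x$ of length $M/s$. We use two encodings.

- **Large alphabet**, used with $M=s$. Write $k+1$ copies of a marker letter $(t,a)$, then one payload letter $(t,x)$ from a disjoint alphabet. Pad with a fresh letter. Here $w=k+2$.
- **Binary**, used with binary templates. Write $(t,a)$ in fixed-width binary, repeating each bit $k+1$ times, and append $x$. Insert a $0$ after every bit, then prepend $110$. Pad with zeros. Here $w=\Theta(M/s+\log s+L/s)$.

Two blocks with equal markers have the same distance as their payloads. A block has distance greater than $k$ from any block with a different marker, and from padding. Finally, a block can occur exactly only at a block boundary. In the binary case this is because $11$ occurs nowhere else.

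**Lemma 6.** Suppose $2sw(2D\Delta)^s|U|\le n$ and $Q+sw\le\Delta/(16\beta g)$. Then there is a text of length $n$ on which every pointer index with overhead $Q$ has size $\Omega(nD/(cw))$.

*Proof.* **Thinning.** The hypothesis implies $g\le\Delta\le|U|$. Choose a uniformly random subset $Y\subseteq U$ of size $\lceil|U|/(2g)\rceil$.

For $z\in Z$, let $R(z)$ consist of the tight neighbours $y\in Y$ such that no other neighbour of $z$ in $Y$ lies within distance $\rho$ of $y$. For a tight pair, conditioned on $y\in Y$, this fails with probability at most
$$(g-1)\frac{|Y|-1}{|U|-1}\le\frac12 .$$
There are at least $|U|D/2$ tight pairs. So we can fix $Y$ with
$$\sum_z|R(z)|\ge|Y|D/4. \tag{1}$$
Since $|Z|\Delta=|U|D$, the average of $|R(z)|$ is at least $\Delta/(8g)$.

Each string of $Y$ shares a neighbour with fewer than $D\Delta$ others. Greedily choose a colouring $\chi:Y\to\{0,\dots,D\Delta-1\}$ in which strings with a common neighbour get different colours.

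**The text.** Choose powers of two $\kappa_1,\dots,\kappa_s\ge D\Delta$, within a factor of two of one another, whose product $K$ satisfies
$$n/2<2swK|Y|\le n.$$
To do so, start with the least admissible power and double the $\kappa_t$ in cyclic order. Then $\kappa_t\le2n^{1/s}$. Put $\kappa_{s+t}=\kappa_t$.

Cut every template string $y$ into equal pieces $y_1,\dots,y_s$, and put $y_{s+t}=y_t$. For each $y\in Y$ and each $u\in\prod_{t\le s}\mathbb Z_{\kappa_t}$, put
$$u_{s+t}=u_t+\chi(y)\pmod{\kappa_t},$$
and create a segment consisting of the blocks $\langle t,u_t;y_t\rangle$ for $t=1,\dots,2s$. Concatenate the segments and pad to length $n$.

**The patterns.** Choose $z\in Z$, an offset $o\in\{1,\dots,s-1\}$, and values $v_t\in\mathbb Z_{\kappa_t}$ for $o<t\le o+s$. The pattern $P(o,v,z)$ consists of the blocks $\langle t,v_t;z_t\rangle$ for these $t$. Its length is $m=sw$.

An alignment off the block boundaries has a mismatch in each of its $s>k$ blocks. An occurrence is therefore aligned, and it matches every marker. For each $y$, exactly one $u$ agrees with $v$ at indices $o+1,\dots,o+s$. So the occurrences of $P(o,v,z)$ correspond one-to-one to the neighbours of $z$ in $Y$.

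Let $R(P)$ be the set of segments corresponding to $R(z)$. By (1),
$$\sum_Pocc(P)\le4I,\qquad \frac I{|\mathcal P|}\ge\frac{\Delta}{8g},\qquad I\ge\frac{(s-1)K|Y|D}4=\Omega(nD/w).$$

**Pairs of segments.** Suppose distinct segments $(y,u)$ and $(y',u')$ both lie in some $R(P)$. Then $y\ne y'$, $d(y,y')>\rho$, and $\chi(y)\ne\chi(y')$.

This cannot happen at two offsets $o<o'$. The first would give $u_{o+1}=u'_{o+1}$, and the second would give $u_{s+o+1}=u'_{s+o+1}$. Together these force $\chi(y)=\chi(y')$.

So the pair determines $o$ and $v$, and leaves at most $c$ choices for $z$. Lemma 5 finishes the proof. ∎

### 2.3 Proof of Theorem 1

Use the large-alphabet encoding with
$$\sigma=\lceil\alpha^2\rceil,\qquad M=s=\lfloor\gamma\log_\alpha n\rfloor,\qquad U=[\sigma]^s.$$
In both templates below, $D\Delta=\alpha^{O(1)}$. The first hypothesis of Lemma 6 therefore holds for a small constant $\gamma>0$. Also $s\to\infty$, $s\le\alpha$, and the alphabet has size $\alpha^{O(1)}$.

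**(a)** Let $Z$ consist of the strings obtained from members of $U$ by replacing exactly $k$ letters with a fresh letter. Let $\rho=k-1$. All neighbours are tight, and we may take
$$\Delta=\sigma^k,\qquad D=\binom sk,\qquad g=k\sigma^{k-1},\qquad c=1.$$
Since $Q+sw=O(\alpha)=o(\Delta/g)$, Lemma 6 gives $S=\Omega(ns^k)$.

**(b)** Let $Z=U$ and $\rho=k$. Then $\Delta=D=\Theta((s\sigma)^k)$, and all but a vanishing fraction of the neighbours are tight.

Consider two strings at distance $\delta\le2k$, and a third string within distance $k$ of both. Suppose the third differs from both at $j$ positions where they agree and at $e$ positions where they differ. Its two distances sum to $2j+e+\delta\le2k$. For given $j$ and $e$ there are
$$O((s\sigma)^j\sigma^e)=O(\sigma^{2k-\delta})$$
such strings. Taking $\delta=k$ gives $g=O(\sigma^k)$. Taking $\delta>k$ gives $c=O(\sigma^{k-1})$.

Thus $\Delta/g=\Omega(s^k)$, while $sw=o(s^k)$ because $k\ge2$. If $Q$ were below a sufficiently small constant multiple of $s^k$, Lemma 6 would give $S=\Omega(ns^k\sigma)$. This exceeds $\alpha n$.

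**Edit distance.** Let a fragment $W$ be within edit distance $k$ of $P(o,v,z)$. At most $k$ pattern letters are unmatched, so each run of marker letters has a matched letter.

Since $|W|\le sw+k<(2s-1)w$, these matches lie in a single segment $(y,u)$. For the same reason, $W$ meets no block of another segment with an index in $(o,o+s]$. So $u$ agrees with $v$, and each payload letter can be matched only to its counterpart in this segment. Hence $d(y,z)\le k$.

Some payload letter is matched, since $s>k$. The ends of $W$ therefore lie within $k$ positions of the ends of the Hamming occurrence. They remain inside the segment, because $1\le o<s$ and $w>k$.

Thus the same segments contain occurrences, each contains $O(1)$ of them, and Lemma 5 applies as before. ∎

### 2.4 Proof of Theorem 2(b)

Under the hypotheses, the term $i=1$ of $\phi_k(b)$ is at most the term $i=2$. For $b\ge2$ this says $k+1-b\le k-b/2$. For $b<2$ and $k\ge3$ it follows from $k\le2k-3$. So fix $i\in\{2,\dots,k\}$.

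For a constant $\mu>1$, use the binary encoding with
$$s=\lfloor\gamma L/\log L\rfloor,\qquad M=s\lceil L^{\mu-1}\rceil.$$
Then $w=\Theta(L^{\mu-1})$ and $sw=\Theta(M)=L^{\mu-o(1)}$.

Identify binary strings with subsets of $[M]$. Let $U$ consist of the $s$-subsets, and let $\rho=2(k-i)$. We use two templates.

| $Z$ | Neighbours | $\Delta$ | $D$ | $g$ | $c$ |
|---|---|---|---|---|---|
| $(s-k)$-subsets | $z\subset y$ | $\Theta(M^k)$ | $\Theta(s^k)$ | $O(M^{k-i})$ | $O(s^{i-1})$ |
| $(s+k)$-subsets | $z\supset y$ | $\Theta(s^k)$ | $\Theta(M^k)$ | $O(s^{k-i})$ | $O(M^{i-1})$ |

All neighbours are tight.

To check $g$, note that a neighbour $y'$ of $z$ is determined by the $k$-set $y'\triangle z$. If $d(y,y')\le\rho$, this set has at most $k-i$ elements outside $y\triangle z$. Each such element has $O(M)$ possibilities in the first row and $O(s)$ in the second.

To check $c$, suppose $d(y,y')>\rho$, so that $|y\setminus y'|\ge k-i+1$. In the first row, a common neighbour is $y\cap y'$ with at most $i-1$ elements removed. In the second, it is $y\cup y'$ with at most $i-1$ elements added.

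We have $|U|\le M^s$ and $D\Delta=L^{O(1)}$. So the first hypothesis of Lemma 6 holds for a small constant $\gamma$.

**If $b\ge i$**, use the first row with $\mu=b/i+\varepsilon/2$. Then $\Delta/g=\Omega(M^i)$ and $Q+sw=o(M^i)$. Lemma 6 gives
$$S=\Omega(ns^{k-i+1}/w)=nL^{k+2-i-\mu-o(1)}.$$

**If $b<i$**, use the second row with $\mu=i-\varepsilon/(2k)$, where we may assume $\varepsilon<1$. Then $\Delta/g=\Omega(s^i)$ and $Q+sw=o(s^i)$. Lemma 6 gives
$$S=\Omega(nM^{k-i+1}/w)=nL^{\mu(k-i)+1-o(1)}.$$

In either case the exponent is within $\varepsilon$ of the $i$-th term of $\phi_k(b)$. ∎

## 3. The index

From now on the alphabet has constant size.

Several ingredients are borrowed. Anchors, two-dimensional reporting, and the use of dyadic intervals against duplicates follow [KR]. Editing a string where it leaves a pivot comes from the form of the errata tree in [BBM]. Pooling edited strings in one dictionary appears in Maaß and Nowak [MN].

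The main new step is a rule that charges each mismatch to only one of the two resources, while meeting prescribed budgets for both.

### 3.1 Standard tools

**Longest common extensions** (see [CGL]). With $O(n)$ space and $O(m)$ preprocessing of $P$, we can compute in constant time the length of the longest common prefix (lcp) of a fragment of $T$ with a fragment of $T$ or $P$. The same holds for reversed fragments and for fragments with $O(1)$ substitutions. In particular, a candidate occurrence can be tested in constant time.

**Prefix search** [BBPV]. A sorted list of $N$ strings has an $O(N)$-word structure that finds the range of strings with prefix $q$ in $O(\log(2+|q|))$ time, provided the range is nonempty. It needs constant-time access to the Karp–Rabin fingerprints of the prefixes of $q$.

We fix a fingerprint function with no collisions among the polynomially many prefixes of stored strings. One lcp query then detects an empty range, so all answers are correct. For edited fragments of $P$ or its reverse, the fingerprints are available after $O(m)$ preprocessing.

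**Range reporting** [ABR]. For any constant $\eta>0$, rectangle queries on $N$ planar points in rank space can be answered with $O(N\log^\eta N)$ space in $O(\log\log N)$ time, plus constant time per reported point.

**Synchronizing sets** [KeK]. For $1\le\tau\le n/2$, there is a set of $O(n/\tau)$ positions with two properties. Membership of $i$ depends only on $T[i..i+2\tau)$. The set meets $[i,i+\tau)$ whenever $T[i..i+3\tau-1)$ has shortest period greater than $\tau/3$.

Prefix search on the suffix array gives the **brute-force index**, which searches for every string within distance $k$ of $P$. For $m\le M$, it uses $O(n)$ space and $O(M^k\log (2M)+occ)$ time. It is also a pointer index with $O(M^k)$ entry nodes.

### 3.2 Anchors

**Lemma 7.** For every $\ell\le n$, there is a set $A$ of $O(n/\ell)$ text positions, called *anchors*, and an $O(n)$-space structure with the following property.

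Given $P$ with $m\ge\ell$, the structure finds in $O(m)$ time $O(1)$ offsets in $[0,m)$ and $O(1)$ stored lists. It scans a prefix of each list, and these prefixes contain only occurrences. Every occurrence $i$ not reported in this way has $i+\delta\in A$ for one of the offsets $\delta$.

*Proof.* Put $\tau=\lfloor\ell/(3k+3)\rfloor$. If $\tau=0$, make every position an anchor and use offset $0$.

Otherwise, consider the $k+1$ disjoint pieces of $P$ of length $3\tau-1$ starting at $3\tau r$, for $0\le r\le k$. Every occurrence matches some piece exactly. Locate each piece in the suffix tree, and discard those absent from $T$. We handle the occurrences matching a given piece $W$ exactly.

*Case 1: $W$ has shortest period greater than $\tau/3$.* Include a synchronizing set in $A$. Every copy of $W$ in $T$ has its first synchronizing position at the same offset. We read this offset from any one copy.

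*Case 2: $W$ has shortest period at most $\tau/3$.* Each copy of $W$ extends to a maximal fragment with that period. By the periodicity lemma, two distinct maximal fragments with periods at most $\tau/3$ overlap in fewer than $2\tau/3$ positions. So there are $O(n/\tau)$ such fragments of length at least $3\tau-1$.

Call a position *irregular* if its letter differs from the two-sided periodic extension under consideration. For each of these maximal fragments, add to $A$ the nearest $k+1$ irregular positions on each side, or all of them if there are fewer. Take as offsets the corresponding irregular positions of $P$ on each side of $W$.

Suppose some aligned position is irregular in both $P$ and the occurrence. On that side of $W$, take the nearest such position. Every irregular position between it and $W$ is irregular in just one of the two strings, and so is a mismatch. The chosen position is therefore among the nearest $k+1$ in both strings. It is both an anchor and an offset.

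Otherwise, the number of mismatches is the sum of the two numbers of irregular positions. To handle this case, store a list for each periodic $W$, each $r\le k$ and each $e\le k$. The list holds all $i\ge 0$ such that $W$ occurs at $i+3\tau r$. It is sorted by decreasing $\lambda_i$, the length of the longest prefix of $T[i..n)$ with at most $e$ irregular positions. These lists have total size $O(n)$.

If $P$ has $f\le k$ irregular positions, scan the list with $e=k-f$ while $\lambda_i\ge m$. This includes all remaining occurrences. By the triangle inequality, everything it reports is an occurrence. ∎

### 3.3 One side can always guess the first mismatch

Fix a balanced search tree on a sorted list $X$ of strings. The search for a string $y$ goes left at a pivot $p$ if $y\le p$, and right otherwise, until it leaves the tree. Define
$$C(y)=\{\operatorname{lcp}(y,p):p\text{ is a pivot in the search for }y\}.$$
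This set has $O(\log|X|)$ elements.

**Lemma 8.** For every $x\in X$ and every string $q$, we have $\operatorname{lcp}(x,q)\in C(x)\cup C(q)$.

*Proof.* If the two searches separate at $p$, then $p$ lies weakly between $x$ and $q$. Hence
$$\operatorname{lcp}(x,q)=\min\{\operatorname{lcp}(x,p),\operatorname{lcp}(q,p)\}.$$
Otherwise they visit the same pivots, and one of these equals $x$. ∎

### 3.4 One range of pattern lengths

**Proposition 9.** Let $1\le\ell\le M\le n$, let $u,v\in\{0,\dots,k\}$, and let $\eta>0$ be constant. Put
$$N=\frac n\ell\left(\min(L,M)^u+M^{k-v}\right),\qquad R=L^v+M^{k-u},\qquad h=\log M+\log L.$$
For patterns with $\ell\le m\le M$, there are

- a word-RAM index with space $O(n+Nh^kL^\eta)$ and time $O(m+Rh^{k+1}+occ)$;
- a pointer index of size $O(n+Nh^{k+1}L)$ and overhead $O(Rh^{k+1})$.

*Proof.* By Lemma 7, it suffices to find, for a given offset $\delta$, the occurrences starting at $a-\delta$ with $a\in A$.

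**Items and variants.** An anchor $a$ has two *halves*:
$$T[a-1]\,T[a-2]\cdots T[a-M]\qquad\text{and}\qquad T[a..a+M).$$
Positions outside the text hold a special symbol that is never edited and never appears in a pattern. The pattern has the halves $P[\delta-1]\cdots P[0]$ and $P[\delta..m)$. Positions within each half are counted from zero. A *coordinate* is a choice of half and a position in it, so there are $2M$ coordinates.

An *edit* replaces a letter by a different alphabet letter, at a coordinate not edited before. An *item* is an anchor with a set of edits. A *variant* is the pattern with a set of edits. They *match* if each half of the variant is a prefix of the corresponding half of the item.

**Scripts.** A *move* specifies a half, a side (*text* or *pattern*) and a mode (*cheap* or *full*). A *script* is a sequence of at most $k$ moves. There are $O(1)$ scripts.

For each script $\pi$ we define a collection $X_\pi$ of items and a collection $V_\pi$ of variants. The empty script has all unedited anchors and the unedited pattern.

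To append a move, sort $X_\pi$ by the specified half, and let $C(\cdot)$ refer to this list.

- A text move replaces each item by all items obtained from it by one more edit in that half. The variants are unchanged.
- A pattern move does the same to each variant. The items are unchanged.

A full move may edit any position. A cheap move may edit only positions in $C(y)$, where $y$ is the half being edited.

A full move multiplies the size of its collection by $O(M)$. A cheap move multiplies it by $O(\min(L,M))$ and takes $O(L)$ time per variant. A given edit set is generated at most $k!$ times. The collection $X_\pi$ does not depend on the pattern, so it can be stored in both sorted orders.

We use only *legal* scripts. A legal script makes cheap moves until it has made either $u$ text moves or $v$ pattern moves. In the first case, all later moves are full pattern moves. In the second, all later moves are full text moves. If $u=v=0$, we use the first case. A script may end at any point.

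The sizes are as follows.

| Limit reached first | $\lvert X_\pi\rvert/\lvert A\rvert$ | $\lvert V_\pi\rvert$ |
|---|---|---|
| neither | $O(\min(L,M)^u)$ | $O(L^v)$ |
| $u$ text moves | $O(\min(L,M)^u)$ | $O(M^{k-u})$ |
| $v$ pattern moves | $O(M^{k-v})$ | $O(L^v)$ |

A legal script has at most $v$ cheap pattern moves, which take $O(L^v)$ time in total. Hence $|X_\pi|=O(N)$, and $V_\pi$ can be generated in $O(R)$ time.

**Every occurrence is covered.** Start with the anchor of an occurrence and the unedited pattern. While the current item and variant have a mismatch, take a half containing one, and consider the first mismatch in that half. Its position is the lcp of the two halves.

If neither limit has been reached, Lemma 8 shows that a cheap text move or a cheap pattern move repairs this mismatch. Both are legal. Once a limit has been reached, the prescribed full move repairs it.

After at most $k$ moves, we have a legal script $\pi$ and a matching pair in $X_\pi\times V_\pi$. This pair is *clean*: every edit of the item is at a coordinate that lies within the pattern and is unedited in the variant.

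Conversely, consider any clean matching pair. Edits change letters, so the two sets of edited coordinates partition the mismatches between $P$ and the text at $a-\delta$. Thus $a-\delta$ is an occurrence. Moreover, the partition determines the edits. Each occurrence therefore yields only $O(1)$ clean matching pairs.

**Enforcing cleanness.** Let $\pi$ have $t$ text moves. Number the coordinates consecutively within each half, and order the edits of each item.

For a tuple $J=(J_1,\dots,J_t)$ of dyadic intervals of coordinates, define the *group* $X_{\pi,J}$ to contain the items whose $j$-th edit lies in $J_j$ for every $j$. Each item belongs to $O(h^k)$ groups. Nonempty groups are located by perfect hashing.

The unedited coordinates of a variant form $O(1)$ intervals. Partition them into $O(h)$ dyadic intervals, and consider all $t$-tuples of these. The resulting $O(h^k)$ groups partition the items that form a clean pair with the variant.

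It remains to report the items in a group, of size $G$ say, that match a given variant $(q^-,q^+)$.

**Reporting on the word RAM.** Represent each item by its ranks in the two sorted orders of the group. Two prefix searches give a rectangle, and range reporting lists its points. This takes $O(GL^\eta)$ space and $O(h)$ time, plus constant time per reported item.

**Reporting in a pointer index.** Build a balanced search tree on the left halves. For each tree node $p$ and dyadic interval $J'$, store a linked list of the items $x$ in the subtree of $p$ with $\operatorname{lcp}(x^-,p^-)\in J'$. Sort each list by right half, and label its nodes with the anchors. The total size is $O(GhL)$.

Let $p$ be the highest node whose left half starts with $q^-$. If there is none, nothing matches. Otherwise, the items with this left prefix are exactly those in the subtree of $p$ with $\operatorname{lcp}(x^-,p^-)\ge|q^-|$. They form a disjoint union of $O(h)$ stored lists. In each list, the items with right prefix $q^+$ are consecutive. So $O(h)$ entry nodes suffice.

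Summing over groups, variants, scripts and offsets gives the stated bounds. Each occurrence is reported $O(1)$ times. On the RAM, a bit array that is cleared after each query removes the repetitions. ∎

### 3.5 Proofs of Theorems 2(a) and 3

Write $\phi=\phi_k(b)$. Fix a small constant $\eta>0$ with $1/\eta$ an integer. Split the pattern lengths into the $O(1)$ classes
$$L^{\mu-\eta}\le m\le L^\mu,\qquad \mu=\eta,2\eta,\dots,2k+2,$$
and a final class $m\ge L^{2k+2}$. We build one index per class.

For the final class, apply Proposition 9 with $u=v=k$ and $M=n$. Then $h=O(L)$, both space bounds are $O(n)$, and $Rh^{k+1}=O(m)$.

In every other class, $h=O(\log L)$. We show that either the brute-force index is fast enough, or we can choose $u,v$ with
$$Rh^{k+1}=O(m+L^b\log^{k+1}L),\qquad N=O\big(nL^{\phi-1+(2k+1)\eta}\big). \tag{2}$$
For small $\eta$, this proves Theorem 2(a) and the general bound of Theorem 3.

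**Case $\mu\le1$.** If $b\ge k$, use brute force. Otherwise take $v=\lfloor b\rfloor$ and $u=k-v\ge1$. Then $R=O(L^b)$ and
$$N=O(nL^\eta M^{u-1})=O(nL^{u-1+\eta}).$$
The index $i=v+1$ satisfies $b<i\le k$. Hence $u-1=k-i\le i(k-i)\le\phi-1$.

**Case $\mu>1$.** Put $\theta=\max(b,\mu-2\eta)$. Since $m\ge L^{\mu-\eta}$,
$$L^\theta h^{k+1}=O(m+L^b\log^{k+1}L).$$
If $\theta\ge k\mu$, use brute force. Otherwise take
$$u=k-\lfloor\theta/\mu\rfloor\ge1,\qquad v=\min(k,\lfloor\theta\rfloor).$$
Then $R=O(L^\theta)$ and
$$N=O\big(nL^\eta(L^{u-\mu}+L^{\mu(k-v-1)})\big).$$

For the first exponent, put $i=k-u+1\in\{1,\dots,k\}$. Then $\mu>b/i$ and $u-\mu=k+1-i-\mu$.

- If $b\ge i$, this is less than $k+1-i-b/i\le\phi-1$.
- If $b<i$, it is less than $k-i\le i(k-i)\le\phi-1$.

If $v=k$, the second exponent is smaller than the first. Otherwise put $i=v+1\le k$. Since $i>\theta$, we have $b<i$ and $\mu<i+2\eta$. Therefore
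$$\mu(k-i)\le i(k-i)+2k\eta\le\phi-1+2k\eta .$$
This proves (2).

**The three rows of Theorem 3.**

(i) As $b$ increases to $k$, the quantity $\phi_k(b)-1$ tends to
$$k+1-\min_i(i+k/i)\le(\sqrt k-1)^2.$$
Take $b$ slightly below $k$.

(ii) If $b>\lfloor(k+1)^2/4\rfloor=\max_i i(k+1-i)$, then $\phi_k(b)<1$. A sufficiently small $\varepsilon$ in the general bound gives linear space.

(iii) We have $\phi_k(0)=\lfloor k^2/4\rfloor+1$. The term $\log^{k+1}L$ is $O(m)$ unless $m\le L^\eta$. For these short patterns, store all nonempty answers in a trie. Each position starts an occurrence of $O(L^{(k+1)\eta})$ such patterns, so the trie fits within the space bound. ∎

## 4. Linear space with function inversion

We prove Theorem 4. The case $k=2$ follows from Theorem 3(ii), so assume $k\ge3$. We use the following result.

> **[BBM, Theorem 5].** Let $f:[N]\to[N-1]\cup\{\bot\}$ be computable in time $E$. Suppose every value other than $\bot$ has at most $B$ preimages. Then $O(N/B)$ words suffice to list all preimages of any such value in time $O(B^3(E+\log B)\log^4B)$.

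**Implicit arrays.** Consider a sorted array whose entries have distinct identifiers in $[N]$, where $N=n^{O(1)}$. Suppose that in $O(L)$ time we can compute an entry from its identifier or recognize the identifier as unused. Suppose also that comparisons take constant time, with ties broken by identifier.

Cut the array into *buckets* of $B$ entries, for a polylogarithmic $B\ge2$. Store the last entry of each bucket as a *sample*. Binary search among the samples maps an identifier to its bucket in $O(L)$ time. Inverting this map lets us list any bucket in time $B^3L^{1+o(1)}$, using $O(N/B)$ words in total.

We use the length classes of Section 3.5, with $\eta$ small. The final class is unchanged.

**Classes with $\mu\le3$.** Put $u=\max(0,\lfloor\mu-3\eta\rfloor)\le2$. If $u=0$, use brute force. Otherwise use Proposition 9 with $v=k$. The space is $O(n)$. Since $\mu<u+1+3\eta$, the query exponent is at most
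$$\max\{k,\ 2(k-1),\ 3(k-2)\}+3k\eta+o(1)<3k-3.$$

**Classes with $\mu>3$.** Here $|A|=O(n/L^3)$. Use scripts consisting only of cheap moves. For a script $\pi$ with $t$ text moves, put
$$B=1+\lceil L^{t-2+\eta}\rceil.$$

Store both sorted orders of $X_\pi$ implicitly, and define $C(\cdot)$ by searching only among the samples.

An item's identifier records its anchor and, for each text move, the depth of the pivot used and the new letter. We reject invalid edits. We also reject a depth if an earlier pivot gave the same lcp. There are $O(nL^{t-3})$ identifiers, and each can be decoded in $O(L)$ time using only stored samples.

With sampled pivots, the proof of Lemma 8 still works unless the two searches follow the same path and no sample's half equals $x$. In that case $x$ lies in the bucket where the search for $q$ ends. So, for every variant and each half, we list that bucket and test its anchors directly. Every anchored occurrence is now either found by such a test or represented by a clean matching pair.

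To report these pairs, store one more implicit array. Its entries are the triples $(J_0,J,x)$, where $x\in X_{\pi,J}$ and $J_0$ is a dyadic interval containing the bucket number of $x$ in left-half order. Sort the entries by $J_0$, then by $J$, then by the right half of $x$. There are $O(nL^{t-2}h^k)$ identifiers, each decodable in $O(L)$ time. By the choice of $B$, all the arrays together take $O(n)$ words.

For a variant, the items with the correct left prefix occupy an interval of whole buckets and parts of at most two more. List those two and test their anchors directly. Partition the interval into $O(L)$ dyadic intervals $J_0$.

For each $J_0$, and each of the $O(h^k)$ tuples $J$ that enforce cleanness, the matching entries form one range of the last array. Locate this range among the samples and list its buckets. Apart from at most two boundary buckets, every listed entry is a clean matching pair.

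There are $O(L^{k-t})$ variants. The searches, direct tests and boundary buckets therefore cost
$$L^{k-t+2+o(1)}B^3\le L^{\max(k+2,\;3k-4)+3\eta+o(1)}=O(L^{3k-3}).$$
The interior buckets cost $B^2L^{1+o(1)}=O(L^{2k-2})$ per clean matching pair, and there are $O(occ)$ such pairs. ∎

## 5. What remains open

The word-RAM complexity is not settled by these results. In particular, we do not improve the linear-space bound of [BBM] for large alphabets. Nor do we rule out a linear-space RAM index with query time $O(m+L^{O(k)}+occ)$. Theorems 1 and 2 show that such an index could not report by scanning stored positions, even for binary texts.

## References

- **[A]** P. Afshani. Improved pointer machine and I/O lower bounds for simplex range reporting and related problems. SoCG 2012.
- **[ABR]** S. Alstrup, G. S. Brodal, T. Rauhe. New data structures for orthogonal range searching. FOCS 2000.
- **[AN]** P. Afshani, J. S. Nielsen. Data structure lower bounds for document indexing problems. ICALP 2016; arXiv:1604.06264.
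- **[BBM]** J. Bibbens, L. Borevitz, S. McCauley. Space-efficient text indexing with mismatches using function inversion. arXiv:2604.01307.
- **[BBPV]** D. Belazzougui, P. Boldi, R. Pagh, S. Vigna. Fast prefix search in little space, with applications. ESA 2010.
- **[C]** B. Chazelle. Lower bounds for orthogonal range searching: I. The reporting case. J. ACM, 1990.
- **[CFS]** V. Cohen-Addad, L. Feuilloley, T. Starikovskaya. Lower bounds for text indexing with mismatches and differences. SODA 2019; arXiv:1812.09120.
- **[CGL]** R. Cole, L.-A. Gottlieb, M. Lewenstein. Dictionary matching and indexing with errors and don't cares. STOC 2004.
- **[CLSTW]** H.-L. Chan, T.-W. Lam, W.-K. Sung, S.-L. Tam, S.-S. Wong. A linear size index for approximate pattern matching. J. Discrete Algorithms, 2011.
- **[DGYZ]** I. Dinur, A. Golovnev, C. Yan, Y. Zhu. Function inversion reporting. arXiv:2611.13294.
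- **[KeK]** D. Kempa, T. Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. STOC 2019.
- **[KR]** T. Kociumaka, J. Radoszewski. Space-efficient $k$-mismatch text indexes. arXiv:2510.26264.
- **[KuK]** J. Kuszmaul, W. Kuszmaul. Dynamic and optimal function inversion in the small-time regime. arXiv:2609.20240.
- **[MN]** M. G. Maaß, J. Nowak. Text indexing with errors. J. Discrete Algorithms, 2007.
- **[NS]** M. Naor, M. Sieradzki. Prism tables: improving time-memory tradeoffs for function inversion. arXiv:2611.41810.
- **[T]** D. Tsur. Fast index for approximate string matching. J. Discrete Algorithms, 2010.
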